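\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Id}{\mathrm{id}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cs}{{$C^*$-al\-ge\-bra}}
\newcommand{\sh}{{$^*$-ho\-mo\-mor\-phism}}

\begin{document}
\title{Strongly Self-Absorbing \Cs s and torsion in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
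\maketitle

\begin{abstract} \noindent
It is proved, without the UCT, that a strongly self-absorbing \Cs{} $D$
embeds unitally into a strongly self-absorbing \Cs{} $E$ whenever it embeds
unitally into a matrix algebra over $E$, and that all torsion in the ring
$K_0(D)$ is nilpotent. We deduce that $D$ is $\cO_2$ if its unit has finite
order in $K_0$, that $D$ is $\cZ$ or $\cO_\infty$ if it has a $K$-homology
class of non-zero index, and that $D$ is $M_{p^\infty}$ if it embeds unitally
into $M_{p^\infty}$ and has a non-trivial projection.
\end{abstract}

\section{Introduction}

\noindent A unital separable \Cs{} $D \ne \C$ is called strongly
self-absorbing if the first factor embedding $D \to D \otimes D$ is
approximately unitarily equivalent to an isomorphism. The notion is due to
Toms and Winter, \cite{TW}. Such an algebra is simple and nuclear, and it is
either stably finite with a unique trace or a Kirchberg algebra; we call these
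the finite and the infinite case. Dadarlat and R\o rdam, \cite{DR}, proved
that $D$ absorbs the Jiang-Su algebra $\cZ$ when it has a non-trivial
projection, and Winter, \cite{W:Z}, removed that assumption.

The known examples are $\cZ$, the UHF algebras of infinite type, their tensor
products with $\cO_\infty$, and $\cO_2$. There are no others in the UCT class,
\cite[Cor.\ 6.7]{TWW}. The central problem of the subject is to decide whether
there are any others at all. Schafhauser, \cite{Sch}, has shown that the finite
ones are classified by $KK$-theory, as the infinite ones are by the
Kirchberg-Phillips theorem. What is missing is control of $K$-theory in the
absence of the UCT. Already torsion is an obstacle. Winter asks in
\cite[Sec.\ 6]{W:QDQ} whether $K_*(D)$ must be torsion free (see also
\cite{STW}), and the results of \cite{DR} on subalgebras of UHF algebras take
torsion freeness of $K_0(D)$ as a hypothesis.

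We do not solve the general problem, nor do we prove that there is no torsion.
We prove that torsion is nilpotent, and this is enough to identify $D$ in
several situations where the UCT is not available. For example, it is well
known that $D \cong \cO_2$ if $[1_D]=0$; we show that the same holds if $[1_D]$
has finite order. So $\cO_2$ is the only strongly self-absorbing \Cs{} whose
rational $K$-theory vanishes. At the other end of the list, Dadarlat and
R\o rdam characterize $\cO_\infty$, in the infinite case, by surjectivity of the
index map $K^0(D) \to \Z$, and \cite[Thm.\ 4.4]{Sch} gives the same for $\cZ$ in
the finite case. We show that it suffices that this map be non-zero. Both
statements are instances of one theorem on embeddings into matrix algebras.

The method is to use the cyclic permutation of the factors of $D^{\otimes p}$
as a power operation. This idea is borrowed from homotopy theory. Mathew,
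Naumann and Noel, \cite{MNN}, used power operations to prove May's nilpotence
conjecture, and the induction in Theorem~\ref{thm:nil} is modelled on theirs.
The statement about the ring $K_0(D)$ could also be extracted from their work,
applied to the ring spectrum constructed by Dadarlat and Pennig in \cite{DP}.
We need it for certain mapping cones as well, and we give a direct proof in
equivariant $KK$-theory.

Section~2 contains the nilpotence theorem. In Section~3 we derive the embedding
theorem and the characterizations of $\cO_2$, $\cO_\infty$ and $\cZ$. We then
show that a quasidiagonal $D$ with a non-trivial projection absorbs a UHF
algebra, and that every quasidiagonal $D$ lies between two canonical members of
the known list. We end by showing that the ring of integers of a number field
other than $\Q$ never occurs as $K_0(D)$.

\section{Torsion in the $K$-theory of strongly self-absorbing \Cs s}

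The aim of this section is Theorem~\ref{thm:nil}, which says that certain
$KK$-classes of finite order are nilpotent. All \Cs s are separable, tensor
products are minimal, and the Kasparov product is written as composition. A
\sh{} and its $KK$-class are denoted by the same symbol.

In the first three lemmas $p$ is a prime and $G$ is the group of $p$th roots of
unity. We refer to \cite{Kas} and \cite{MN} for the basic properties of $KK^G$.
The groups $KK^G(A,B)$ are modules over the representation ring
$$R(G) = \Z[z]/(z^p-1),$$
and composition is $R(G)$-bilinear. We write $\res$ for the functor
$KK^G \to KK$ that forgets the action. The last assertion of the next lemma is
familiar from the study of actions on $\cO_2$, cf.\ \cite{Iz:Rohlin}.

\begin{lemma} \label{lm:euler}
Let $A$ be a $G$-\Cs, and let $d \in KK^G(A,A)$ satisfy $\res(d)=0$. Then
$d^{2p}$ is divisible by $p$. In particular, if $A$ is $KK$-contractible when
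the action is forgotten, then $p$ is invertible in the ring $KK^G(A,A)$.
\end{lemma}

\begin{proof}
Let $G$ act by rotations on the closed unit disc $\mathbb D$ and on its boundary
$\T$, and let $j \colon A \to A \otimes C(\T)$ be given by $a \mapsto a \otimes 1$.
We tensor $A$ with the two equivariantly semisplit extensions
\begin{gather}
0 \to C_0(\R) \otimes C(G) \to C(\T) \to C(G) \to 0, \label{eq:circle} \\
0 \to C_0(\C) \to C(\mathbb D) \to C(\T) \to 0. \label{eq:disc}
\end{gather}
By Frobenius reciprocity, $KK^G(A, B \otimes C(G)) \cong KK(A,B)$, naturally in
$A$. As $\res(d)=0$, it follows that $w \circ d = 0$ for every $B$ and every
$w \in KK^G(A,B \otimes C(G))$.

In particular $j \circ d$ has image zero in $KK^G(A, A \otimes C(G))$. By
\eqref{eq:circle}, it is therefore the image of some
$w \in KK^G(A, A \otimes C_0(\R) \otimes C(G))$. Since $w \circ d = 0$, we get
$j \circ d^2 = 0$.

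The disc is equivariantly contractible, and equivariant Bott periodicity turns
the exact sequence of \eqref{eq:disc} into
$$KK^G(A,A) \xrightarrow{\ 1-z\ } KK^G(A,A) \xrightarrow{\ j_*\ }
KK^G(A, A \otimes C(\T)),$$
for a suitable choice of the generator $z$. Hence $d^2 = (1-z)d'$ for some $d'$.
Now $(1-z)^p \in pR(G)$, so $d^{2p}$ is divisible by $p$. For the last
assertion take $d = \Id_A$.
\end{proof}

\begin{lemma} \label{lm:transfer}
Let $h \colon A \to B$ be an equivariant \sh{} such that $\res(h)$ is a
$KK$-equivalence. Let $a \in KK^G(A,A)$ and $b \in KK^G(B,B)$ satisfy
$h \circ a = b \circ h$, and let $q$ be a power of $p$. Then $a$ is divisible by
$q$ if and only if $b$ is divisible by $q$.
\end{lemma}

\begin{proof}
Consider first an exact sequence of abelian groups
$$U \longrightarrow M \xrightarrow{\ \varphi\ } M' \longrightarrow U'$$
in which multiplication by $p$ is bijective on $U$ and on $U'$. Suppose that
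$\varphi(m) = qm'$. The image of $m'$ in $U'$ is killed by $q$, hence is zero,
so $m' = \varphi(m_0)$ for some $m_0$. Then $m-qm_0$ comes from $U$ and is
divisible by $q$. Thus $m$ is divisible by $q$ if and only if $\varphi(m)$ is.

By Lemma~\ref{lm:euler}, $p$ is invertible in the equivariant $KK$-ring of the
mapping cone of $h$. The Puppe sequences then show that the observation above
applies to both of the maps
$$KK^G(A,A) \xrightarrow{\ h_*\ } KK^G(A,B) \xleftarrow{\ h^*\ } KK^G(B,B).$$
They send $a$ and $b$ to the same element.
\end{proof}

\noindent For a \Cs{} $A$ we let $G$ act on $A^{\otimes p}$ by permuting the
factors cyclically. There is a (non-additive) functor
$$N \colon KK \to KK^G$$
such that $N(A) = A^{\otimes p}$, and $N(\varphi) = \varphi^{\otimes p}$ for every
\sh{} $\varphi$. See \cite[Sec.\ 2]{CEKN}, and \cite{Iz:flip} for the case $p=2$.

\begin{lemma} \label{lm:norm}
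Let $x \in KK(A,A)$ and let $n \ge 1$. Then $\res(N(x)) = x^{\otimes p}$ and
$N(nx) = \rho_n N(x)$, where
$$\rho_n = n + \frac{n^p-n}{p}\,(1+z+\cdots+z^{p-1}) \in R(G).$$
\end{lemma}

\begin{proof}
The functors $x \mapsto \res(N(x))$ and $x \mapsto x^{\otimes p}$ agree on \sh s.
Every $KK$-class is a composition of \sh s and inverses of \sh s that are
$KK$-equivalences, so the two functors are equal.

Write $n \cdot \Id_A = \iota^{-1} \circ \mu$, where
$\iota, \mu \colon A \to A \otimes M_n$ are given by $\iota(a) = a \otimes e_{11}$ and
$\mu(a) = a \otimes 1$. The representation $V = (\C^n)^{\otimes p}$ of $G$ gives an
equivariant Morita equivalence between $(A \otimes M_n)^{\otimes p}$ and
$A^{\otimes p}$. Under it $\mu^{\otimes p}$ becomes $[V] \cdot \Id$, while
$\iota^{\otimes p}$ becomes $\Id$ because the vector $e_1^{\otimes p}$ is invariant.
The standard basis of $V$ consists of $n$ fixed vectors and $(n^p-n)/p$ free
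orbits, so $[V] = \rho_n$. Hence
$N(nx) = N(n \cdot \Id_A) \circ N(x) = \rho_n N(x)$.
\end{proof}

\noindent For a unital \Cs{} $D$ let $\nu_D \colon \C \to D$ be the unital \sh.
Following \cite{DR} we consider its mapping cone
$$C_D = \{ f \in C([0,1],D) \mid f(0) \in \C 1_D, \ f(1)=0 \}.$$
Let $\varepsilon_D \colon C_D \to \C$ be evaluation at $0$. Note that
$\nu_D \circ \varepsilon_D$ is null-homotopic.

\begin{lemma} \label{lm:idem}
Let $D$ be a strongly self-absorbing \Cs.
\begin{enumerate}
\item $\nu_D \otimes \Id_D \colon D \to D \otimes D$ is a $KK$-equivalence.
\item $y \otimes \Id_D = \Id_D \otimes y$ for all $y \in KK(D,D)$.
\item $\varepsilon_D \otimes \Id \colon C_D \otimes C_D \to C_D$ is a $KK$-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $D$ is $K_1$-injective by \cite{W:Z}, so any two unital \sh s
$D \to D \otimes D$ are asymptotically unitarily equivalent,
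\cite[Thm.\ 2.2]{DW}. One of them is an isomorphism. Hence
$\nu_D \otimes \Id_D$ and $\Id_D \otimes \nu_D$ have the same class $u$, and $u$ is
invertible. This gives (i), and (ii) follows from
$$(y \otimes \Id_D) \circ u = u \circ y = (\Id_D \otimes y) \circ u.$$
By (i), the mapping cone $C_D \otimes D$ of $\nu_D \otimes \Id_D$ is
$KK$-contractible. The surjection in (iii) has kernel $SD \otimes C_D$, and so it
is a $KK$-equivalence.
\end{proof}

\begin{theorem} \label{thm:nil}
Let $D$ and $E$ be strongly self-absorbing \Cs s, let $I$ be either $\C$ or
$C_D$, and put $X = I \otimes E$. Let $y \in KK(E,E)$. If the element
$x = \Id_I \otimes y$ of $KK(X,X)$ has finite order, then it is nilpotent.
\end{theorem}

\begin{proof}
Powers and integer multiples of $x$ are again of the form $\Id_I \otimes y'$. The
primary components of $x$ are integer multiples of $x$, and they commute. So we
may assume that $qx=0$, where $q = p^j$ for a prime $p$ and some $j \ge 1$. We
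show that
\begin{equation} \label{eq:descent}
p^{j-1} x^{k+1} = 0, \qquad \text{where } k = 2p^2 j.
\end{equation}
The theorem then follows by induction on $j$.

Let $G$ act trivially on $X$, and regard $x$ as an element of $KK^G(X,X)$. On
$X^{\otimes p} \otimes X$ the group thus permutes the first $p$ factors and fixes
the last. Consider the equivariant class
$$d = N(x) \otimes \Id_X - \Id_{X^{\otimes p}} \otimes x^p.$$
By Lemma~\ref{lm:idem}(ii) we can move $y$ from any copy of $E$ to any other, once
the action is forgotten. Together with Lemma~\ref{lm:norm} this shows that
$\res(d) = 0$. Hence $d^{2pj}$ is divisible by $q$, by Lemma~\ref{lm:euler}.

On the other hand $\rho_q N(x) = N(qx) = N(0) = 0$. The two terms of $d$ commute,
so the binomial formula gives
$$\rho_q \, d^{2pj} = \Id_{X^{\otimes p}} \otimes \rho_q x^k .$$
The right-hand side is therefore divisible by $q$.

We now remove the factor $X^{\otimes p} = I^{\otimes p} \otimes E^{\otimes p}$. Let
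$\varepsilon \colon I \to \C$ be $\Id_\C$ or $\varepsilon_D$, as the case may be, and
consider the equivariant \sh s
$$X^{\otimes p} \otimes X
\xleftarrow{\ \Id \otimes \nu_E^{\otimes p} \otimes \Id_X\ }
I^{\otimes p} \otimes X
\xrightarrow{\ \varepsilon^{\otimes p} \otimes \Id_X\ } X.$$
By Lemma~\ref{lm:idem}(i) and (iii), $\nu_E \otimes \Id_X$ and
$\varepsilon \otimes \Id_X$ are $KK$-equivalences. Applying this $p$ times, we see
that both displayed maps are $KK$-equivalences when the action is forgotten.
Both are the identity on the last factor, so they intertwine the classes
$\Id \otimes \rho_q x^k$. Two applications of Lemma~\ref{lm:transfer} show that
$\rho_q x^k$ is divisible by $q$ in $KK^G(X,X)$.

As $G$ acts trivially on $X$, we have $KK^G(X,X) \cong KK(X,X) \otimes R(G)$ as
$R(G)$-modules. Taking the coefficient of $z$ in $\rho_q x^k$ we find that
$$\frac{q^p-q}{p} \, x^k \in q \cdot KK(X,X).$$
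Multiplying by $x$ and using that $qx=0$, we get
$p^{j-1}(q^{p-1}-1)\,x^{k+1}=0$. Since $q^{p-1} x^{k+1}=0$, this is
\eqref{eq:descent}.
\end{proof}

\noindent Recall from \cite{DR} that $K_0(D)$ is a commutative ring with unit
$[1_D]$. With $u$ as in the proof of Lemma~\ref{lm:idem}, the product is given by
$ab = u_*^{-1}(a \otimes b)$.

\begin{corollary} \label{cor:nil}
If $D$ is strongly self-absorbing, then every torsion element of $K_0(D)$ is
nilpotent.
\end{corollary}

\begin{proof}
Let $a \in K_0(D) = KK(\C,D)$ have finite order. Then so does
$y = u^{-1} \circ (a \otimes \Id_D) \in KK(D,D)$. By Theorem~\ref{thm:nil}, with
$I = \C$ and $E=D$, the class $y$ is nilpotent. It acts on $K_0(D)$ as
multiplication by $a$.
\end{proof}

\begin{remark}
The proof uses only that $D$ is idempotent for the tensor product, and one
should not expect torsion freeness from this alone. If $Y$ is a closed subset of
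a ball $B$, then $C(Y)$ is idempotent for the tensor product over $C(B)$. The
torsion in $K^0(Y)$ is nilpotent, but it need not vanish.
\end{remark}

\section{Strongly self-absorbing algebras and unital embeddings}

Here we turn Theorem~\ref{thm:nil} into statements about the algebras
themselves. We use repeatedly the following facts from \cite[Prop.\ 5.12]{TW},
valid for strongly self-absorbing $D$ and $E$: the algebra $D$ embeds unitally
into $E$ if and only if $E \cong D \otimes E$; and $D \cong E$ if each embeds
unitally into the other. The universal UHF algebra is denoted by $\cQ$.

\begin{theorem} \label{thm:emb}
Let $D$ and $E$ be strongly self-absorbing \Cs s. If $E$ is finite, assume that
$D$ is finite as well. The following conditions are equivalent:
\begin{enumerate}
\item $D$ embeds unitally into $E$.
\item $D$ embeds unitally into $M_n(E)$ for some $n \ge 1$.
\item There are $\kappa \in KK(D,E)$ and an integer $n \ne 0$ such that
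  $\kappa_*[1_D] = n[1_E]$.
\item $C_D \otimes E$ is $KK$-contractible.
\end{enumerate}
\end{theorem}

\noindent The finiteness assumption follows from (ii), so (i) and (ii) are
equivalent for all $D$ and $E$.

\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear.

(iii) $\Rightarrow$ (iv). We have $\kappa \circ \nu_D = n\nu_E$, and hence
$$n\,(\nu_E \circ \varepsilon_D) = \kappa \circ \nu_D \circ \varepsilon_D = 0.$$
Put $X = C_D \otimes E$ and tensor this identity with $\Id_X$. The class
$(\nu_E \otimes \Id_X) \circ (\varepsilon_D \otimes \Id_X)$ is then killed by $n$. It
is invertible by Lemma~\ref{lm:idem}, so $n \cdot \Id_X = 0$. By
Theorem~\ref{thm:nil}, $\Id_X$ is nilpotent, that is, $\Id_X = 0$.

(iv) $\Rightarrow$ (i). The unital \sh{}
$\nu_D \otimes \Id_E \colon E \to D \otimes E$ has mapping cone $C_D \otimes E$, and so
it is a $KK$-equivalence. If $E$ is infinite, then $E$ and $D \otimes E$ are unital
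Kirchberg algebras, and they are isomorphic by the Kirchberg-Phillips theorem,
\cite[Thm.\ 8.4.1]{Ror:ency}.

Suppose that $E$, and hence $D$, is finite. By \cite[Thm.\ 4.4]{Sch}, one finite
strongly self-absorbing \Cs{} embeds unitally into another as soon as there is a
$KK$-class between them that preserves the class of the unit. Such a class is
$(\nu_D \otimes \Id_E)^{-1} \circ (\Id_D \otimes \nu_E)$.
\end{proof}

\begin{corollary} \label{cor:O2}
The following are equivalent for a strongly self-absorbing \Cs{} $D$:
\begin{enumerate}
\item $D \cong \cO_2$.
\item $D \otimes \cQ \cong \cO_2$.
\item Some Cuntz algebra $\cO_m$, $2 \le m < \infty$, embeds unitally into $D$.
\item $[1_D]$ has finite order in $K_0(D)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (i) implies (ii) and (iii), and each of these implies (iv). If (iv)
holds, then $D$ has no tracial state and is infinite. The class
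$0 \in KK(\cO_2,D)$ satisfies condition (iii) of Theorem~\ref{thm:emb}, with $n$ the
order of $[1_D]$. So $\cO_2$ embeds unitally into $D$. By Kirchberg's embedding
theorem $D$ embeds unitally into $\cO_2$, whence $D \cong \cO_2$.
\end{proof}

\begin{corollary} \label{cor:Z}
Let $D$ be a strongly self-absorbing \Cs{} for which
$\nu_D^* \colon K^0(D) \to K^0(\C) = \Z$ is non-zero. Then $D \cong \cZ$ or
$D \cong \cO_\infty$.

In particular, let $B$ be a unital \Cs{} in the UCT class such that $K_0(B)$ is
finitely generated and $[1_B]$ has infinite order. Then every strongly
self-absorbing \Cs{} that embeds unitally into $B$ is isomorphic to $\cZ$ or to
$\cO_\infty$.
\end{corollary}

\begin{proof}
Put $E = \cZ$ if $D$ is finite and $E = \cO_\infty$ otherwise. Then $E$ embeds
unitally into $D$, by \cite{W:Z} and \cite[Prop.\ 4.2.3]{Ror:ency}. If
$y \in KK(D,\C)$ has non-zero index, then $\kappa = \nu_E \circ y$ satisfies
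condition (iii) of Theorem~\ref{thm:emb}. So $D$ embeds unitally into $E$, and
$D \cong E$.

For $B$ as in the statement there is a homomorphism $K_0(B) \to \Z$ that does not
vanish on $[1_B]$. By the UCT it is induced by a class in $K^0(B)$, which we
restrict to the subalgebra.
\end{proof}

\noindent We next turn to UHF algebras. For a set $S$ of primes put
$M_S = \bigotimes_{p \in S} M_{p^\infty}$, with the convention that
$M_\emptyset = \cZ$. Let $P(D)$ be the set of primes $p$ such that
$D \cong D \otimes M_{p^\infty}$. Since $D \cong D^{\otimes \infty}$ (see \cite{TW}) and
$D$ is $\cZ$-stable, $M_{P(D)}$ embeds unitally into $D$.

\begin{lemma} \label{lm:invert}
Let $D$ be strongly self-absorbing. A prime $p$ belongs to $P(D)$ if and only if
it is invertible in $K_0(D)$.
\end{lemma}

\begin{proof}
The ``only if'' part is clear. Suppose that $pa = [1_D]$. We claim that $1_D$ is
Murray-von Neumann equivalent to the direct sum of $p$ copies of a projection
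over $D$. If $D$ is infinite, this holds because every class in $K_0(D)$ is
represented by a non-zero projection, unique up to equivalence, \cite{Cuntz}. If
$D$ is finite, then it has stable rank one and weakly unperforated $K_0$-group by
\cite{W:Z} and \cite{Ror:Z}. So $a$ is positive, and the claim follows by
cancellation. Thus $M_p$ embeds unitally into $D$, and $M_{p^\infty}$ embeds
unitally into $D^{\otimes \infty} \cong D$.
\end{proof}

\noindent For quasidiagonal $D$ with torsion free $K_0$-group, the next theorem and
its corollary were obtained in \cite[Sec.\ 2]{DR}. Recall that $D$ is
quasidiagonal if and only if it embeds unitally into $\cQ$, cf.\
\cite[Rem.\ 3.10]{DW}.

\begin{theorem} \label{thm:rank}
Let $D$ be a strongly self-absorbing \Cs{} with $K_0(D) \otimes \Q \cong \Q$. (This
holds if $D$ is quasidiagonal or, more generally, if $D$ embeds unitally into
$\cQ \otimes \cO_\infty$.) Then
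$$K_0(D) = \Z[\,1/p : p \in P(D)\,] \cdot [1_D] \ \oplus\ T,$$
where $T$ is an ideal of nilpotent torsion elements. If moreover $D$ is finite and
has a non-trivial projection, then $D$ absorbs a UHF algebra of infinite type.
\end{theorem}

\begin{proof}
If $D$ embeds unitally into $\cQ \otimes \cO_\infty$, then
$D \otimes \cQ \otimes \cO_\infty \cong \cQ \otimes \cO_\infty$. This proves the
statement in parentheses.

Let $T$ be the torsion subgroup of $K_0(D)$. It is an ideal, and its elements are
nilpotent by Corollary~\ref{cor:nil}. The quotient $K_0(D)/T$ is a unital subring
of $K_0(D) \otimes \Q \cong \Q$, and so it equals $\Z[1/p : p \in S]$ for a unique set
$S$ of primes. An element that is invertible modulo a nil ideal is invertible.
Hence $S$ is exactly the set of primes that are invertible in $K_0(D)$, and
$S = P(D)$ by Lemma~\ref{lm:invert}. The subring of $K_0(D)$ generated by the
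inverses of these primes maps isomorphically onto $K_0(D)/T$, which gives the
decomposition.

If $D$ is finite, then its trace vanishes on $T$ and maps $K_0(D)$ onto
$\Z[1/p : p \in P(D)]$. A non-trivial projection has trace strictly between $0$
and $1$, and so its presence forces $P(D) \ne \emptyset$.
\end{proof}

\begin{corollary} \label{cor:UHF}
Let $p$ be a prime. A strongly self-absorbing unital sub-\Cs{} $D$ of
$M_{p^\infty}$ either has no non-trivial projections or is isomorphic to
$M_{p^\infty}$.
\end{corollary}

\begin{proof}
If $D$ has a non-trivial projection, then $P(D) \ne \emptyset$ by
Theorem~\ref{thm:rank}. As $M_{P(D)} \subseteq D \subseteq M_{p^\infty}$ unitally, we
must have $P(D) = \{p\}$, and then $D \cong M_{p^\infty}$.
\end{proof}

\noindent The algebra $M_{P(D)}$ approximates $D$ from the inside, and
Theorem~\ref{thm:emb} provides a counterpart on the outside. Write $p'$ for the set
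of all primes other than $p$. Let $P^+(D)$ be the set of primes $p$ for which $D$
does not embed unitally into $M_{p'}$.

\begin{proposition} \label{prop:hull}
Let $D$ be a quasidiagonal strongly self-absorbing \Cs. There are unital
embeddings
$$M_{P(D)} \to D \to M_{P^+(D)},$$
and every UHF algebra that contains $D$ unitally absorbs $M_{P^+(D)}$. Moreover,
$D$ satisfies the UCT if and only if $P(D) = P^+(D)$.
\end{proposition}

\begin{proof}
Put $X = C_D \otimes M_{P^+(D)}$. We claim that $X \otimes \cO_{p+1}$ is
$KK$-contractible for every prime $p$. If $p \in P^+(D)$, this is because
$M_{p^\infty} \otimes \cO_{p+1}$ is $KK$-contractible. If $p \notin P^+(D)$, then
$C_D \otimes M_{p'}$ is $KK$-contractible by Theorem~\ref{thm:emb}, while
$\cO_{p+1}$ is $KK$-equivalent to $M_{p'} \otimes \cO_{p+1}$.

Up to suspension, $\cO_{p+1}$ is $KK$-equivalent to the mapping cone of
$\C \to M_p$. So the claim says that each prime is invertible in $KK(X,X)$. All
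connecting maps in the system $X \otimes M_{k!}$ are then $KK$-equivalences, and by
the Milnor sequence, \cite[Thm.\ 21.5.2]{Bl}, so is $X \to X \otimes \cQ$. But
$C_D \otimes \cQ$ is $KK$-contractible, since $D$ embeds unitally into $\cQ$. Hence
$X$ is $KK$-contractible, and $D$ embeds unitally into $M_{P^+(D)}$ by
Theorem~\ref{thm:emb}.

Let $B$ be a UHF algebra that contains $D$ unitally and does not absorb
$M_{p^\infty}$. Then $B$ embeds unitally into a matrix algebra over $M_{p'}$. By
Theorem~\ref{thm:emb}, $D$ embeds unitally into $M_{p'}$, that is,
$p \notin P^+(D)$.

If $P(D) = P^+(D)$, then $D \cong M_{P(D)}$. Conversely, if $D$ satisfies the UCT,
then $D \cong M_S$ for some $S$ by \cite[Cor.\ 6.7]{TWW}, and both sets equal $S$.
\end{proof}

\noindent Power operations also restrict $K_0(D)$ when it is torsion free. The
following proposition excludes, for instance, the ring $\Z[(1+\sqrt5)/2]$, which is
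the dimension group of the Fibonacci AF-algebra. Here we quote the operations from
the literature.

\begin{proposition} \label{prop:number}
If $D$ is strongly self-absorbing, then $K_0(D)$ is not isomorphic to the ring of
integers of any number field other than $\Q$.
\end{proposition}

\begin{proof}
By \cite[Sec.\ 4]{DP}, $R = K_0(D)$ is the ring $\pi_0$ of a commutative
$KU$-algebra spectrum $KU^D$. Fix a prime $p$, and let $\widehat R$ be $\pi_0$ of
the $p$-completion of $KU^D$. The injection $R/pR \to \pi_0(KU^D/p)$ factors through
$\widehat R/p\widehat R$, so $R/pR \to \widehat R/p\widehat R$ is injective. The
$p$-completion is a $K(1)$-local $E_\infty$-ring. By \cite{Hop} there is therefore a
map $\delta \colon \widehat R \to \widehat R$ with $\delta(1)=0$ and
\begin{align*}
\delta(a+b) &= \delta(a) + \delta(b) - \sum_{i=1}^{p-1} \frac1p \binom{p}{i} a^i b^{p-i},\\
\delta(ab) &= a^p\delta(b) + b^p\delta(a) + p\,\delta(a)\delta(b).
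\end{align*}
The first rule gives $\delta(p) = 1-p^{p-1}$.

Suppose that $R$ is the ring of integers of a number field other than $\Q$. By
Minkowski's theorem some prime $p$ ramifies, so $p \in \mathfrak p^2$ for a maximal
ideal $\mathfrak p$ of $R$. The two rules show that $\delta$ maps the image of
$\mathfrak p^2$ into $\mathfrak p\widehat R$. Thus $1 - p^{p-1} \in \mathfrak p\widehat R$,
and $\mathfrak p\widehat R = \widehat R$. Write $pR = \mathfrak p\mathfrak b$. Then
$\mathfrak b\widehat R = p\widehat R$, and the injectivity above gives
$\mathfrak b \subseteq pR = \mathfrak p\mathfrak b$. This is impossible in a Dedekind
domain.
\end{proof}

\noindent It remains open whether a projectionless strongly self-absorbing unital
subalgebra of $M_{p^\infty}$ must be $\cZ$. By Corollary~\ref{cor:Z}, this is the
case precisely when it has a $K$-homology class of non-zero index.

\end{document}
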